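\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,framed}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bV}{\mathbf{V}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bS}{\bm{\Sigma}}\newcommand{\bL}{\bm{\Lambda}}\newcommand{\bmu}{\bm{\mu}}
\newcommand{\Sp}{\mathcal{S}}\newcommand{\Cl}{\mathcal{C}}\newcommand{\F}{\mathcal{F}}
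\newcommand{\M}{\mathcal{M}}\newcommand{\order}{\mathcal{O}}\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}\newcommand{\up}{\mathrm{up}}\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\mrd}{MRD}\DeclareMathOperator{\td}{td}\DeclareMathOperator{\tw}{tw}

\title{Uniqueness and optimal complexity of multi-resolution filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-resolution filter (MRF) approximates the Kalman filter on $n$ grid points using a covariance factor with $N$ nonzeros per row. Jurek and Katzfuss proved that filtering preserves the sparsity of this factor and costs $\order(nN^2)$ operations per time step. They conjectured that only their decomposition and its special cases preserve sparsity. We prove this conjecture for covariance factors, in two forms. First, every sparse class of covariance matrices that is closed under Kalman updates lies in a multi-resolution class with fewer than $4N$ nonzeros per row. Second, if the update of a generic sparse prior has any square root with at most $\nu$ nonzeros per row, then the prior pattern lies in a multi-resolution pattern whose row count is polynomial in $N$ and $\nu$, whatever the value of $n$. For nearest-neighbor basis functions, the sparsest posterior square root has $\Theta(\log n)$ nonzeros in its fullest row in one dimension, and $\Theta(\sqrt n)$ in two. We also determine the arithmetic complexity of an MRF step up to a factor $N^\eps$. For a fixed number of knots per region, the cost falls from $\order(n\log^2 n)$ to $\order(n\log^{1+\eps}n)$.
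\end{abstract}

\section{Introduction}

Environmental data are often analyzed with state-space models in which the state is a spatial field on a large grid. For linear Gaussian models, the Kalman filter gives the exact distribution of the current state given the data collected so far. It works with dense $n\times n$ matrices, which cannot be stored on the grids of interest.

One remedy is to write each covariance matrix as $\bB\bB'$ with a sparse factor $\bB$, whose columns are compactly supported basis functions. This is convenient in the forecast step, where $\bB$ is multiplied by a sparse evolution matrix. The difficulty lies in the update step, because conditioning on data usually spreads each basis function over the whole domain.

The multi-resolution filter (MRF) of Jurek and Katzfuss (2021), which builds on Katzfuss (2017), avoids this problem by supporting the basis functions on the regions of a recursive partition. Their main results are that the update preserves this pattern (their Proposition~3), and that a time step costs $\order(nN^2)$ operations when $\bB$ has $N$ nonzeros per row (their Proposition~6). The same structure underlies the hierarchical Vecchia filter (Jurek and Katzfuss, 2022), which also costs $\order(nN^2)$, and the filter of Hirano and Ishihara (2024). A partition causes artifacts at region boundaries. Nag and Katzfuss (2026) remove them by using overlapping supports, but their update is approximate.

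It is therefore natural to ask whether an exact sparse update requires a recursive partition. In their introduction, Jurek and Katzfuss (2021) conjectured informally that it does, in the sense that only their decomposition and its special cases preserve sparsity. A covariance matrix has many square roots, so the question cannot be settled by examining a particular algorithm.

Here, we turn their preservation theorem into a characterization. We first find exactly which patterns and observation structures are compatible with the MRF update. We then allow any square root in the original pattern, and show that the model is a special case of a multi-resolution model with less than four times the row count. Finally, we allow any square root with any pattern. The sparsity of the best such root turns out to be polynomially related to the sparsity of the best multi-resolution pattern containing the prior. None of these results requires the factor to be square or triangular.

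We also improve the complexity bound. With $r$ knots per region and matrix-multiplication exponent $\omega$, the output of an MRF step can be computed exactly in $\order(nN^{1+\eps}r^{\omega-2})$ operations. A slightly sharper form of this bound is optimal up to the factor $N^\eps$.

Section~\ref{sec:mrf} recalls the model and the MRF. Section~\ref{sec:sparsity} contains the uniqueness results, and Section~\ref{sec:cost} the complexity results. Section~\ref{sec:conn} relates them to earlier work, and Section~\ref{sec:concl} lists open questions. All proofs are in Appendix~\ref{app}.

\section{State-space models and the multi-resolution filter}\label{sec:mrf}

\subsection{Model and Kalman update}

The state $\bx_t\in\mathbb{R}^n$ and the data $\by_t$ satisfy
\[
\by_t=\bH_t\bx_t+\mathbf{v}_t,\qquad \bx_t=\bA_t\bx_{t-1}+\mathbf{w}_t,
\]
with a Gaussian initial state and independent centered Gaussian errors whose covariance matrices are $\bR_t$ and $\bQ_t$. Write $\bE_t=\bH_t'\bR_t^{-1}\bH_t$. Dropping time subscripts, the Kalman update maps the prior covariance $\bS=\bB\bB'$ to
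\begin{equation}\label{eq:update}
\tilde\bS=\bB\bL^{-1}\bB',\qquad \bL=\bI+\bB'\bE\bB .
\end{equation}
A \emph{point update} observes one coordinate $i$ with noise variance $\rho>0$, so that $\bE=\mathbf{e}_i\mathbf{e}_i'/\rho$. A \emph{square root} of $\bS$ is any real matrix $\bX$, with any number of columns, such that $\bX\bX'=\bS$.

\subsection{The multi-resolution decomposition and filter}\label{sec:mrd}

Split the domain recursively into $J\ge2$ regions, down to resolution $M\ge1$. The regions are the nodes of a tree, and $u\preceq v$ means that $v$ equals $u$ or is an ancestor of $u$. Each region has $r$ of its grid points as knots, and each grid point is a knot of exactly one region. Put $N=(M+1)r$.

Order the knots from fine to coarse, and let $\bX_{uv}$ be the block of a matrix $\bX$ indexed by the knots of $u$ and $v$. Let $\M$ be the algebra of matrices with $\bX_{uv}=\mathbf{0}$ unless $u\preceq v$. The multi-resolution decomposition $\bB=\mrd(\bS)\in\M$ of a positive-definite matrix is computed from coarse to fine by
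\begin{equation}\label{eq:mrd}
\bB_{uv}\bB_{vv}'=\bS_{uv}-\sum_{w\succ v}\bB_{uw}\bB_{vw}',\qquad u\preceq v,
\end{equation}
where $\bB_{vv}$ is lower triangular with positive diagonal. This is Algorithm~2 of Jurek and Katzfuss (2021) with triangular square roots; see also Jurek and Katzfuss (2022).

\begin{framed}
\noindent\textbf{Algorithm 1: One step of the MRF}

\noindent\textbf{Forecast.} Set $\bmu_{t|t-1}=\bA_t\bmu_{t-1|t-1}$, $\bF=\bA_t\bB_{t-1|t-1}$, and $\bB=\mrd(\bF\bF'+\bQ_t)$.

\noindent\textbf{Update.} Compute the Cholesky factorization $\bI+\bB'\bE_t\bB=\bG'\bG$, with $\bG$ upper triangular. Set $\bB_{t|t}=\bB\bG^{-1}$ and $\bmu_{t|t}=\bmu_{t|t-1}+\bB_{t|t}\bB_{t|t}'\bH_t'\bR_t^{-1}(\by_t-\bH_t\bmu_{t|t-1})$.
\end{framed}

\section{Sparsity patterns preserved by filtering}\label{sec:sparsity}

\subsection{Patterns}

A \emph{pattern} is a finite list $P=(C_1,\ldots,C_p)$ of nonempty subsets of $\{1,\ldots,n\}$, called supports; repetitions are allowed. Let $\Sp(P)$ be the set of $n\times p$ matrices whose $k$th column vanishes outside $C_k$, and let $\Cl(P)=\{\bB\bB':\bB\in\Sp(P)\}$ be the associated covariance class. The \emph{row count} $N(P)$ is the largest number of supports containing a common point. An \emph{extension} of $P$ is obtained by enlarging supports.

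\begin{definition}
A pattern is \emph{multi-resolution} if any two of its supports are nested or disjoint. We write $\tau(P)$ for the smallest row count of a multi-resolution extension of $P$.
\end{definition}

The supports of a multi-resolution pattern are regions of a recursive partition. These are the patterns of the MRD when the numbers of subregions and of basis functions are chosen freely for each region.

\subsection{The MRF update}

Let $\sim$ be a reflexive and symmetric relation on the grid, describing which points may be coupled by the observations. A positive semidefinite $\bE$ is \emph{compatible} if $\bE[i,j]=0$ unless $i\sim j$. Two supports are \emph{linked} if they contain points $i$ and $j$, respectively, with $i\sim j$.

\begin{proposition}\label{prop:chol}
Let $\bG$ be the upper Cholesky factor of $\bI+\bB'\bE\bB$. Then $\bB\bG^{-1}\in\Sp(P)$ for all $\bB\in\Sp(P)$ and all compatible $\bE$ if and only if $C_k\subseteq C_l$ for all linked supports with $k<l$.
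\end{proposition}

For diagonal $\bE$, supports are linked exactly when they intersect. The condition then holds for some column order if and only if $P$ is multi-resolution, in which case ordering by increasing size works. For the pattern of $\M$, it holds exactly when the observations only couple knots of nested regions. This contains the preservation theorem of Jurek and Katzfuss (2021).

\subsection{Arbitrary square roots in the same pattern}

Call $P$ \emph{update-closed} if every point update maps $\Cl(P)$ into itself. This only asks that a posterior square root with pattern $P$ exists, regardless of how it is found.

\begin{proposition}\label{prop:closed}
Let $P$ be update-closed, with row count $N$.
\begin{enumerate}
\item Adding fewer than $2N$ points to each support turns $P$ into a multi-resolution pattern.
\item There is a multi-resolution pattern $P^*$ with $\Cl(P)\subseteq\Cl(P^*)$ and $N(P^*)<4N$.
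\end{enumerate}
\end{proposition}

Thus, no other update-closed pattern can approximate a given covariance matrix better, under any loss, than the best multi-resolution pattern with four times its row count.

\subsection{Arbitrary sparse square roots}

A filter could also change its pattern after each update, add columns, or accept some fill-in. To cover all of these possibilities, take $\bH=\bI$ and fix any positive diagonal $\bR$. Let $\nu(\bB)$ be the smallest integer such that the posterior covariance \eqref{eq:update} has a square root with at most $\nu(\bB)$ nonzeros in each row.

\begin{proposition}\label{prop:generic}
There are absolute constants $c_1,c_2$ such that, for every pattern $P$ and Lebesgue-almost every $\bB\in\Sp(P)$, the number $\nu=\nu(\bB)$ satisfies
\[
\nu\;\le\;\tau(P)\;\le\;c_1\,N(P)\,\nu^{10}\log^{c_2}(2\nu).
\]
\end{proposition}

Consider a sequence of patterns with bounded row counts on growing grids. By Proposition~\ref{prop:generic}, their generic posteriors have square roots with bounded row counts \emph{if and only if} the patterns have multi-resolution extensions with bounded row counts. The same holds with ``polylogarithmic in $n$'' in place of ``bounded.'' For local basis functions, the proof gives the exact order.

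\begin{proposition}\label{prop:lattice}
Let the grid be a regular lattice of $n$ points, and let $C_k$ consist of point $k$ and its nearest neighbors. For almost every $\bB\in\Sp(P)$, we have $\nu(\bB)=\Theta(\log n)$ on an interval and $\nu(\bB)=\Theta(\sqrt n)$ on a square.
\end{proposition}

In two dimensions, a single update therefore takes a factor with five nonzeros per row to a matrix whose square roots all have a row with $\Omega(\sqrt n)$ nonzeros. The next result shows that the inclusion and the constant factor in Proposition~\ref{prop:closed}, and a polynomial loss in Proposition~\ref{prop:generic}, are all needed.

\begin{proposition}\label{prop:examples}
~
\begin{enumerate}
\item Some update-closed class $\Cl(P)$ is not equal to any multi-resolution class.
\item Some update-closed $P$ has $N(P)=3$, while every multi-resolution $P^*$ with $\Cl(P)\subseteq\Cl(P^*)$ has $N(P^*)\ge4$.
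\item For each $n\ge2$, some pattern has $N(P)<n$, $\nu(\bB)\le n$ for all $\bB$, and $\tau(P)\ge n^2/8$.
\end{enumerate}
\end{proposition}

\section{Computational complexity}\label{sec:cost}

We return to the setting of Section~\ref{sec:mrd}, with $J$ fixed. We use the conditions of the complexity analysis of Jurek and Katzfuss (2021). In particular, $\bF\bF'+\bQ_t$ is positive definite, and entries of $\bQ_t$ are available at unit cost.

\begin{assumption}\label{ass:obs}
Each finest region contains $\order(r)$ grid points and $\order(r)$ observations. The matrices $\bH_t$ and $\bR_t$ are block-diagonal with respect to these regions.
\end{assumption}

\begin{assumption}\label{ass:evol}
The nonzeros in any row of $\bA_t$ belong to at most $c=\order(1)$ finest regions.
\end{assumption}

Let $\omega(\kappa)$ be the infimum of the exponents $a$ such that an $m\times m^\kappa$ and an $m^\kappa\times m$ matrix can be multiplied in $\order(m^a)$ operations. Then $\omega=\omega(1)<2.372$ (Alman et al., 2025), and a recent preprint (OpenAI, 2026) gives $\omega\le9/4$. Define $\gamma=r^{\omega(\log N/\log r)}$ for $r\ge2$, and $\gamma=N$ for $r=1$. Counting inputs, and splitting into square blocks, shows that
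\[
rN\le\gamma\le r^{\omega-1}N .
\]

The lower bound below concerns straight-line programs with real constants and the operations $+,-,\times,\div$ and square root. The program may depend on the positions of the nonzeros in its input. On valid inputs, it must divide only by nonzero numbers and take roots only of positive numbers.

\begin{proposition}\label{prop:cost}
Let Assumptions~\ref{ass:obs} and~\ref{ass:evol} hold, and fix $\eps>0$.
\begin{enumerate}
\item The output of Algorithm~1 can be computed in $\order(N^\eps n\gamma/r)$ operations, and hence in $\order(nN^{1+\eps}r^{\omega-2})$ operations.
\item Every program computing this output uses $\Omega(n\gamma/r)$ operations.
\end{enumerate}
The implied constants do not depend on $r$ or $M$.
\end{proposition}

For fixed $r$, we have $N=\Theta(\log n)$. The cost is then $\order(n\log^{1+\eps}n)$, which is nearly the size of the output. The result is asymptotic: it relies on fast matrix multiplication, and we do not claim a speed-up at practical sizes.

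\section{Connections to existing results}\label{sec:conn}

\subsection{Sparse triangular factors}

Khare and Rajaratnam (2012) characterize the graphs and orderings for which a Cholesky factor and its inverse keep the zeros of the original matrix; see also Tun\c{c}el and Vandenberghe (2023). Proposition~\ref{prop:chol} is an elementary relative of these results. Classical lower bounds on fill-in (George, 1973) likewise concern elimination. Propositions~\ref{prop:closed}--\ref{prop:lattice} differ in that they cover every square root. The class in Proposition~\ref{prop:examples}.1 is the cone of matrices of factor width at most two (Boman et al., 2005).

Our uniqueness results concern covariance factors, which are what the forecast step of the MRF uses. They have no analogue for precision matrices, because adding a diagonal $\bE$ preserves all off-diagonal zeros.

\subsection{Graph minors and circuit lower bounds}

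Proposition~\ref{prop:generic} bounds the treedepth of a graph by excluding large grids and large trees. This strategy is due to Kawarabayashi and Rossman (2018), and we use it in the form given by Czerwi\'nski et al.\ (2021). Our contribution is to show that both structures obstruct sparse posterior square roots. For trees, we adapt the averaging over scales used for depth-two superconcentrators (Pippenger, 1982). For grids, we count parameters, in the spirit of the recovery of resistor networks from boundary data (Curtis and Morrow, 1990).

\subsection{Fast sparse linear algebra}

Gu and Song (2022) and Solomonik (2025) factor matrices of treewidth $N$ in roughly $nN^{\omega-1}$ operations, which covers the Cholesky factorization in Algorithm~1. Proposition~\ref{prop:cost} covers the whole time step. It also replaces $N^{\omega-2}$ by $N^\eps r^{\omega-2}$, because coarse knots are shared by very many rows. The lower bound uses standard tools of Strassen (1973) and Sch\"onhage (1981).

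\section{Conclusions and future work}\label{sec:concl}

An exact Kalman update keeps a generic sparse covariance factor sparse only if its pattern lies in a sparse multi-resolution pattern. For two-dimensional local basis functions, an approximate update is thus unavoidable unless one accepts rows with on the order of $\sqrt n$ nonzeros. We also determined the cost of the MRF up to a factor $N^\eps$.

Some quantitative questions remain. We do not know the best constant in Proposition~\ref{prop:closed}, which lies between $4/3$ and $4$, or the best exponent in Proposition~\ref{prop:generic}. Our exponent is one more than that of the grid-minor theorem. The sixth-power bound in the recent preprint of Hajiaghayi (2026) would therefore reduce it from $10$ to $7$.

\appendix
\section{Proofs}\label{app}

\subsection{The MRF update}

\begin{proof}[Proof of Proposition~\ref{prop:chol}]
Suppose that the condition holds. Write $k\trianglelefteq l$ if $k\le l$ and $C_k\subseteq C_l$; this is a partial order. If $k\trianglelefteq l$, $k\trianglelefteq m$ and $l<m$, then $C_l$ and $C_m$ intersect, so $l\trianglelefteq m$. For $l<m$, we also have $\bL[l,m]=0$ unless $l\trianglelefteq m$. Induction on $l$ in
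\[
\bG[l,l]\,\bG[l,m]=\bL[l,m]-\sum_{k<l}\bG[k,l]\,\bG[k,m]
\]
now shows that $\bG[l,m]=0$ unless $l\trianglelefteq m$. Matrices with this property form an algebra containing $\bI$, so $\bG^{-1}$ has it too. Column $l$ of $\bB\bG^{-1}$ is thus a combination of columns supported in $C_l$.

Conversely, let $k<l$, $i\in C_k$, $j\in C_l$ and $i\sim j$. Let columns $k$ and $l$ of $\bB$ be the indicators of $C_k$ and $C_l$, let the other columns vanish, and take $\bE=(\mathbf{e}_i+\mathbf{e}_j)(\mathbf{e}_i+\mathbf{e}_j)'$. The only nonzero entry of $\bL$ above the diagonal is $\bL[k,l]>0$, so $\bG^{-1}[k,l]\ne0$. Column $l$ of $\bB\bG^{-1}$ is then nonzero at every point of $C_k\setminus C_l$, and so this set must be empty.
\end{proof}

\subsection{Update-closed patterns}

We now allow patterns on any finite set $W$ of rows. Two supports \emph{cross} if they intersect and neither contains the other.

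\begin{lemma}\label{lem:basic}
Let $P$ be a pattern on $W$.
\begin{enumerate}
\item If $P$ is update-closed, so is its restriction to any $W'\subseteq W$, obtained by intersecting the supports with $W'$ and dropping empty ones.
\item If $P$ contains $k$ copies of $W$ and a further support $C$ with $|W\setminus C|\le k$, then replacing $C$ by $W$ does not change $\Cl(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restricted class consists of the principal submatrices on $W'$, and taking such a submatrix commutes with point updates in $W'$. This proves Part~1. For Part~2, let $\bX$ be any matrix with $k+1$ columns. Its rows in $W\setminus C$ annihilate some unit vector. Complete this vector to an orthogonal matrix $\mathbf{O}$. Then $\bX\mathbf{O}$ is a square root of $\bX\bX'$ with one column supported in $C$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let an update-closed pattern on $W$ consist of $k\ge0$ copies of $W$ and a family $\F$ with $|W\setminus C|\ge k+1$ for all $C\in\F$. Then $\F$ has the following \emph{exchange property}: if $C_1,C_2\in\F$ cross and $i\in C_1\cap C_2$, some member of $\F$ contains $(C_1\cup C_2)\setminus\{i\}$.
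\end{lemma}

\begin{proof}
Suppose that no member contains $D=(C_1\cup C_2)\setminus\{i\}$. Let $\bu_1$ and $\bu_2$ be the indicators of $C_1$ and of $(C_2\setminus C_1)\cup\{i\}$. They are linearly independent. For each $C\in\F$, at least one of them is nonzero on $W\setminus C$. Since $|W\setminus C|\ge k+1$ and $|W|\ge k+2$, a generic matrix $\bV$ with $k$ columns has two properties:
\begin{itemize}
\item the column space $U$ of $(\bu_1,\bu_2,\bV)$ has dimension $k+2$;
\item for every $C\in\F$, the rows of $(\bu_1,\bu_2,\bV)$ in $W\setminus C$ have rank at least $k+1$.
\end{itemize}
Hence the vectors of $U$ supported in a member of $\F$ lie on finitely many distinct lines, spanned by $\bu_1,\bu_2,\bu_3,\ldots,\bu_m$, say. A combination of $\bu_1$ and $\bu_2$ with two nonzero coefficients is nonzero throughout $D$. Therefore, none of $\bu_3,\ldots,\bu_m$ lies in the span of $\bu_1$ and $\bu_2$.

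Let $\alpha_1,\alpha_2,\psi_1,\ldots,\psi_k$ be the coordinates on $U$ in the basis $(\bu_1,\bu_2,\bV)$. Choose a linear combination $\phi$ of the $\psi$'s that is nonzero at $\bu_3,\ldots,\bu_m$, and change the signs of these vectors so that $\phi(\bu_j)>0$. Give $U$ the Euclidean inner product in the coordinates
\[
(\alpha_1+T\phi,\ \alpha_2+T\phi,\ \psi_1,\ldots,\psi_k).
\]
Then $\bu_1$ and $\bu_2$ are orthonormal. For $a\le2$ and $j,l\ge3$,
\[
\langle\bu_a,\bu_j\rangle=T\phi(\bu_j)+\order(1),\qquad
\langle\bu_j,\bu_l\rangle=2T^2\phi(\bu_j)\phi(\bu_l)+\order(T).
\]
Fix $T$ so large that all these numbers are positive.

Complete $\bu_1,\bu_2$ to an orthonormal basis of $U$, and let $\bS$ be the sum of the outer products of the basis vectors. Then $\bS$ belongs to the class, because the last $k$ vectors can use the copies of $W$. By \eqref{eq:update}, its point update $\tilde\bS$ at $i$ is the corresponding sum for the inner product
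\[
\langle\bx,\by\rangle_\rho=\langle\bx,\by\rangle+x_iy_i/\rho .
\]
We have $\langle\bu_1,\bu_2\rangle_\rho=1/\rho$. So for large $\rho$, all $\langle\bu_j,\bu_l\rangle_\rho$ with $1\le j,l\le m$ are positive.

By assumption, $\tilde\bS$ has a square root in the pattern. Its columns lie in the range $U$ of $\tilde\bS$. Consequently, $\tilde\bS=\sum_jw_j\bu_j\bu_j'+\bS_1$, where $w_j\ge0$ and $\bS_1$ is positive semidefinite of rank at most $k$. In orthonormal coordinates for $\langle\cdot,\cdot\rangle_\rho$, the matrix $\tilde\bS$ is $\bI_{k+2}$. In these coordinates, $\sum_jw_j\bu_j\bu_j'$ thus has largest eigenvalue $1$ with multiplicity at least two. Its nonzero eigenvalues, with multiplicities, are those of the Gram matrix
\[
\big(\sqrt{w_jw_l}\,\langle\bu_j,\bu_l\rangle_\rho\big)_{j,l:\;w_j,w_l>0}.
\]
This matrix has positive entries, so its largest eigenvalue is simple by Perron's theorem. This is a contradiction.
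\end{proof}

Join two members of $\F$ when they intersect, and call the union of the members in a connected component a \emph{cluster}. Distinct clusters are disjoint.

\begin{lemma}\label{lem:cluster}
Let $\F$ have the exchange property and row count at most $N$. Then every cluster $W'$ satisfies $W'\in\F$ or $|W'|<2N$.
\end{lemma}

\begin{proof}
Suppose that $W'\notin\F$, and let $s$ be the largest size of a member inside $W'$. For members inside $W'$, the exchange property and the maximality of $s$ give:
\begin{itemize}
\item[$(*)$] If $|C|=s$ and $D\not\subseteq C$ meets $C$, then $|D\setminus C|=1$, and $(C\cup D)\setminus\{i\}\in\F$ for every $i\in C\cap D$.
\end{itemize}
By connectedness, such a pair $C,D$ exists. It crosses, so $s\ge2$. The set $X=C\cup D$ has $s+1$ points, and by $(*)$ two of its $s$-subsets are members. Applying $(*)$ to these two shows that all its $s$-subsets are members. If $X=W'$, each point of $W'$ thus lies in at least $|W'|-1$ members.

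Otherwise, some member $Y$ contains points $w\in X$ and $z\notin X$. Applying $(*)$ to $X\setminus\{j\}$ and $Y$, for each $j\in X\setminus\{w\}$, gives $Y=\{w,z\}$. It also gives the member $(X\setminus\{j,w\})\cup\{z\}$ of size $s$. This member again has points both inside and outside $X$, so the same argument shows that $s=2$. Now $(*)$ says that $\{a,b\},\{b,d\}\in\F$ implies $\{a,d\}\in\F$ for distinct $a,b,d$. By connectedness, all pairs in $W'$ are members.

In both cases, $2\le|W'|-1\le N$, and so $|W'|\le N+1<2N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
We use a recursive procedure. Its input is a set $W$, an ordered list of $k$ columns that have already been enlarged to contain $W$, and a family $\F$ of untouched supports inside $W$. It maintains two properties:
\begin{itemize}
\item[(a)] the pattern on $W$ formed by $k$ copies of $W$ and by $\F$ is update-closed;
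\item[(b)] the original support of the $j$th listed column misses at most $j-1$ points of $W$.
\end{itemize}
We start with $W=\{1,\ldots,n\}$, $k=0$ and $\F=P$.

If $|W|<2N$, call $W$ \emph{terminal} and stop. Otherwise, as long as some $C\in\F$ has $|W\setminus C|\le k$, remove it from $\F$, enlarge it to $W$, and append it to the list, increasing $k$ by one. This preserves (b), and it preserves (a) by Lemma~\ref{lem:basic}.2. We always have $k<2N$. Indeed, by (b), the first $2N$ listed columns would otherwise have at least
\[
2N|W|-N(2N-1)>N|W|
\]
original entries in the rows $W$, which exceeds what the row count allows.

When no further support can be moved, Lemma~\ref{lem:exchange} applies to $\F$. Call the procedure on each cluster $W'$, with the current list and the members of $\F$ inside $W'$. Property (a) follows from Lemma~\ref{lem:basic}.1, and (b) is inherited. By Lemma~\ref{lem:cluster}, either $W'$ is terminal, or $W'\in\F$ and the new call moves at least one column. Hence the procedure ends.

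The sets visited are nested or disjoint. Each column either was enlarged to one of them by adding fewer than $2N$ points, or was left in a terminal set. Enlarging each column of the second kind to its terminal set proves Part~1.

For Part~2, instead replace the columns left in each terminal set $W$ by $|W|$ copies of $W$. These can represent any positive semidefinite matrix on $W$, so the resulting multi-resolution pattern $P^*$ has $\Cl(P)\subseteq\Cl(P^*)$. The enlarged columns containing a given point are those listed in the last nonterminal call containing it, and there are fewer than $2N$ of them. The point lies in at most one terminal set, which contributes fewer than $2N$ further columns.
\end{proof}

\subsection{Arbitrary square roots}

Let $\Gamma$ be the bipartite graph that joins row $i$ to column $k$ when $i\in C_k$. Write $\tw$ for treewidth and $\td$ for treedepth. Treedepth is zero for the empty graph, is the maximum over components for a disconnected graph, and satisfies $\td(\Gamma)=1+\min_v\td(\Gamma-v)$ for a connected graph. It does not increase on passing to subgraphs. We use two published theorems.
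\begin{itemize}
\item[(G1)] There are constants $a_1,a_2$ such that, for $g\ge2$, every graph of treewidth at least $a_1g^9\log^{a_2}g$ has a $g\times g$ grid minor (Chuzhoy and Tan, 2021).
\item[(G2)] Every graph $\Gamma$ has a subgraph that is a tree of maximum degree at most three and treedepth at least $\td(\Gamma)/(3(\tw(\Gamma)+1))$ (Czerwi\'nski et al., 2021, with the constant rounded).
\end{itemize}

Replacing $\bB$ by $\bR^{-1/2}\bB$ and $\bR$ by $\bI$ only rescales the rows of the posterior square roots. We may therefore take $\bR=\bI$. Then $\tilde\bS=\Phi(\bB)$, where
\begin{equation}\label{eq:walks}
\Phi(\bZ)=\bZ(\bI+\bZ'\bZ)^{-1}\bZ'=\sum_{m\ge1}(-1)^{m-1}(\bZ\bZ')^m .
\end{equation}
Here, $\bZ$ has one indeterminate for each edge of $\Gamma$, and the series is formal. Thus $\Phi(\bZ)[i,j]$ is a rational function over $\mathbb{Q}$. Its series has one signed monomial for each nonempty walk from $i$ to $j$.

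For almost every $\bB$, the entries on the pattern are algebraically independent over $\mathbb{Q}$. Fix such a $\bB$, and a square root $\bX$ of $\tilde\bS$ with at most $\nu$ nonzeros per row.

\begin{lemma}\label{lem:grid}
If $\Gamma$ has a $(g+2)\times(g+2)$ grid minor, then $g\le2\nu$.
\end{lemma}

\begin{proof}
Index the grid by $(a,b)\in\{-1,0,\ldots,g\}^2$, and call edges with constant $a$ horizontal. Keep the subgrid $\{1,\ldots,g\}^2$. For $1\le a,b\le g$, merge $(a,-1)$ and $(a,0)$ into a pendant vertex attached to $(a,1)$, and merge $(-1,b)$ and $(0,b)$ into a pendant vertex attached to $(1,b)$. The vertices of this minor correspond to disjoint connected branch sets in $\Gamma$. Each pendant branch set contains an edge, and hence a row. Call these rows $i_a$ and $j_b$.

Retain a spanning tree of each branch set and one edge of $\Gamma$ for each edge of the minor. Set all other indeterminates to zero. Give length $1$ to vertical edges, length $1-a/(2g^2)$ to horizontal edges at height $a$, and a very small positive length to the spanning-tree edges.

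A monotone path from $(a,1)$ to $(1,b)$ has length at most $a+b-2$. Any other walk in the minor has at least $a+b$ edges, and so has length at least $a+b-1$. The shortest monotone path is the one that makes all its horizontal moves at height $a$. Hence there is a unique shortest walk from $i_a$ to $j_b$. Its horizontal edges are exactly the first $b$ edges at height $a$, counting the pendant edge. The edge-incidence vectors of these $g^2$ walks are therefore linearly independent.

Grade monomials in $\bZ$ by total length. By \eqref{eq:walks}, each $\Phi[i_a,j_b]$ has a unique lowest monomial. By the linear independence, distinct products of powers of these entries have distinct lowest monomials. In a nontrivial linear combination of such products, a lowest monomial of least length cannot cancel. So the $g^2$ entries are algebraically independent. They are then also independent before any indeterminates are set to zero, and so are their values $\tilde\bS[i_a,j_b]$ at $\bB$.

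These values lie in the field generated over $\mathbb{Q}$ by the at most $2g\nu$ nonzeros in rows $i_1,\ldots,i_g,j_1,\ldots,j_g$ of $\bX$. Comparing transcendence degrees gives $g^2\le2g\nu$.
\end{proof}

\begin{lemma}\label{lem:tree}
If $\Gamma$ contains a tree of maximum degree at most three with $m\ge1$ row vertices, then $\log_2m\le88\nu+2$.
\end{lemma}

\begin{proof}
First suppose that disjoint row sets $I_1,I_2$ are joined by $s$ vertex-disjoint paths. Set all indeterminates off these paths to zero. The submatrix of $\Phi$ indexed by the two ends of the paths becomes diagonal, with nonzero diagonal entries by \eqref{eq:walks}. Its determinant is thus a nonzero rational function, and so $\tilde\bS[I_1,I_2]$ has rank at least $s$. It follows that at least $s$ columns of $\bX$ have nonzeros in both $I_1$ and $I_2$.

Assume $m\ge4$, and let $2\le q\le m/2$. Root the tree at a leaf, so that each vertex has at most two children. Repeatedly cut off the subtree of a lowest vertex whose subtree contains at least $q$ rows. Each piece has fewer than $2q$ rows, and fewer than $q$ rows are left over. We obtain at least $m/(4q)$ disjoint pieces.

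Independently place each row of the tree in $I_1$ with probability $1/(2q)$, in $I_2$ with probability $1/(2q)$, and in neither set otherwise. Among $q$ given rows of a piece, exactly one falls in each set with probability $(1-1/q)^{q-1}/4>1/11$. Such a piece contains a path from $I_1$ to $I_2$.

Let $d_k$ be the number of nonzeros of column $k$ of $\bX$ in the rows of the tree. This column meets both sets with probability at most $\min\{1,d_k^2/(4q^2)\}$. Taking expectations and multiplying by $q$ gives
\[
\frac m{44}\le\sum_k\min\Big\{q,\frac{d_k^2}{4q}\Big\}.
\]
Sum over $q=2,4,\ldots,2^L$, where $L=\lfloor\log_2m\rfloor-1$. For each $k$, the terms with $q\le d_k/2$ and the terms with $q>d_k/2$ each sum to at most $d_k$. Hence $Lm/44\le2\sum_kd_k\le2m\nu$, so $L\le88\nu$.
\end{proof}

\begin{lemma}\label{lem:depth}
We have $\tau(P)\le N(P)\td(\Gamma)$.
\end{lemma}

\begin{proof}
Use induction on the treedepth, treating components separately. There is nothing to prove if there are no columns. For connected $\Gamma$, choose $v$ with $\td(\Gamma-v)=\td(\Gamma)-1$. If $v$ is a column, select it; if $v$ is a row, select all columns containing it. Enlarge the at most $N(P)$ selected columns to all rows of the component. The other columns form a pattern whose graph is contained in $\Gamma-v$, and the induction hypothesis applies to it.
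\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Proposition~\ref{prop:chol}, applied to an optimal multi-resolution extension, gives $\nu\le\tau(P)$.

By Lemma~\ref{lem:grid}, $\Gamma$ has no grid minor of side $2\nu+3$. By (G1), $\tw(\Gamma)+1=\order(\nu^9\log^{a_2}(2\nu))$. A tree as in Lemma~\ref{lem:tree} has at most $4m$ vertices. Repeatedly deleting a centroid shows that its treedepth is at most $1+\log_2(4m)\le88\nu+5$. Now (G2) and Lemma~\ref{lem:depth} give
\[
\tau(P)\le3N(P)\,(\tw(\Gamma)+1)\,(88\nu+5),
\]
which proves the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
On an interval, $\Gamma$ contains a path through all rows, so Lemma~\ref{lem:tree} gives $\nu\ge(\log_2n-2)/88$. On a square, contracting the edge between row $k$ and column $k$, for every $k$, yields the lattice. Lemma~\ref{lem:grid} then gives $\nu\ge(\sqrt n-2)/2$.

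For the upper bounds, use nested dissection (George, 1973). Delete the row and column vertices at the middle point of the interval, or on the two middle lines of the square, and recurse on the pieces. This gives $\td(\Gamma)=\order(\log n)$ and $\td(\Gamma)=\order(\sqrt n)$, respectively. Finally, $\nu\le\tau(P)\le5\td(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
1. Let $n\ge3$, and list every pair of points twice. Then $\Cl(P)$ is the convex cone generated by the matrices $\bb\bb'$ for which $\bb$ has at most two nonzeros. Let $\bB\in\Sp(P)$ have columns $\bb_k$, and put $\beta_k=\bB[i,k]$. By \eqref{eq:update} and Lagrange's identity, the point update at $i$ is
\[
\tilde\bS=\frac{\rho\bS+\sum_{k<l}(\beta_k\bb_l-\beta_l\bb_k)(\beta_k\bb_l-\beta_l\bb_k)'}{\rho+\sum_k\beta_k^2}.
\]
Each $\beta_k\bb_l-\beta_l\bb_k$ has at most two nonzeros, so $P$ is update-closed. Its class contains matrices without zero entries, but not the all-ones matrix. If a multi-resolution class contains a matrix without zero entries, the nested supports containing point $1$ cover all points. One of them is then the full set, and so the class contains the all-ones matrix.

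2. Take the supports $\{1,2,3,4,5\}$, $\{1,2,3,4\}$, $\{1,2,5\}$, $\{3,4\}$ and $\{5\}$. The row count is three. By repeated use of Lemma~\ref{lem:basic}.2, the class consists of all positive semidefinite matrices, so it is update-closed.

Every nonzero vector in a generic $j$-dimensional subspace of $\mathbb{R}^5$ has at least $6-j$ nonzeros. To represent a matrix with such a range, $P^*$ needs $j$ supports of size at least $6-j$. If $N(P^*)\le3$, the support sizes must therefore be exactly $5,4,3,2,1$, with every point in exactly three supports. But in a multi-resolution pattern, the point outside the support of size four can only lie in the supports of sizes five and one.

3. List every pair once, so that $N(P)=n-1$. Trivially, $\nu(\bB)\le n$. Given a multi-resolution extension, let $W$ be a minimal set of size greater than $n/2$ among its supports and the full set. The maximal supports strictly inside $W$, together with the remaining singletons, partition $W$ into parts of size at most $n/2$. At least $|W|n/4\ge n^2/8$ pairs join a point of $W$ to a point outside its part. The enlarged support of each such pair contains $W$.
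\end{proof}

\subsection{Computation time}

We use the following standard facts (see B\"urgisser et al., 1997). Matrix-multiplication exponents are unchanged by permuting the three dimensions, and they can equivalently be defined through tensor rank. Cholesky factorization and triangular inversion of $r\times r$ matrices reduce by block recursion to multiplication, and cost $\order(r^{\omega+\eps})$. We also use the theorem of Lotti and Romani (1983) that $\omega(\kappa)-\kappa\to1$ as $\kappa\to\infty$.

A \emph{path vector} is a vector supported on the $N$ knots of a specified leaf and its ancestors.

\begin{lemma}\label{lem:gram}
All inner products between a family of $a$ path vectors and a family of $b$ path vectors can be read off from $\order(\log(2b))$ dense products of an $a\times N$ and an $N\times b$ matrix.
\end{lemma}

\begin{proof}
Order the leaves lexicographically. Suppose that a leaf $\ell$ lies weakly between the leaves of two vectors. Every common ancestor of those two leaves then lies on the path of $\ell$. So the inner product is unchanged if both vectors are restricted to that path.

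Take $\ell$ to be a median leaf of the second family. One dense product handles all pairs except those whose leaves lie strictly on the same side of $\ell$. Recurse on the two sides, each of which contains at most half of the second family. Subproblems at the same depth involve disjoint sets of vectors. After restricting each vector to the path chosen for its subproblem, we can stack them into one product and discard the unwanted entries.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}, Part 1]
\emph{Small and large products.} Call a matrix product \emph{small} if its dimensions are $\order(r)$, $\order(r)$ and $\order(N)$, in any order. It costs $\order(N^{2\eps}\gamma)$, uniformly in $r$ and $N$. Indeed, if $r\le N^\eps$, the classical cost is $r^2N\le N^\eps\gamma$. Otherwise, $\kappa=\log N/\log r<1/\eps$. Rounding $\kappa$ up to a multiple of $\eps$ raises $\omega(\kappa)$ by at most $\eps$ and leaves only finitely many exponents. Since $\gamma\ge r^\omega$, the same bound covers the factorization and inversion of blocks of order $\order(r)$.

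Fix an integer $k\ge3$ with $\omega(k)<k+1+\eps$. Call a product \emph{large} if its dimensions are at most $q$, $N$ and $N$, in any order, where $q\ge N^k$. Splitting the long dimension into pieces of size $N^k$ shows that it costs $\order(qN^{1+\eps})$.

\emph{Splitting the tree.} Let $h=1+\lceil k\log_JN\rceil$. The last $h$ resolutions form disjoint \emph{bottom subtrees}, each with $q\ge rN^k$ knots. The remaining nodes form the \emph{top}. If $M+1\le h$, we treat the whole tree as one bottom subtree, and no large products occur.

The top has fewer nodes than there are bottom subtrees, so it has at most $n/N^3$ knots. We can thus afford $\order(N^2)$ operations per top row, as in the classical algorithm, and $\order(N^3)$ operations per bottom subtree. Together, these cost $\order(n)$.

\emph{Forecast covariance.} By Assumption~\ref{ass:evol}, each row of $\bF$ is a sum of at most $c$ path vectors, one for each finest region used by that row of $\bA_t$. Group these vectors by region, in batches of at most $r$. All of them can then be computed with $\order(n/r)$ small products.

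By \eqref{eq:mrd}, we only need the blocks of $\bS=\bF\bF'+\bQ_t$ with $u\preceq v$. Apply Lemma~\ref{lem:gram} to each of the $c^2$ pairs of summands. A block inside a bottom subtree needs $\order(\log N)$ small products, and there are at most $h$ such blocks for each $u$. All blocks between a bottom subtree and its top ancestors together need $\order(\log N)$ large products. Entries inside the top cost $\order(N)$ each.

\emph{Operations in $\M$.} Fix a bottom subtree. For a matrix $\bX$, let $\bX_\inn$ be the submatrix with rows and columns in the subtree. Let $\bX_\up$ have rows in the subtree and columns at its top ancestors, and let $\bX_\an$ have both rows and columns at those ancestors. For $\bX,\bY\in\M$, we have the following block formulas.
\begin{enumerate}
\item[(i)] Products satisfy $(\bX\bY)_\inn=\bX_\inn\bY_\inn$ and $(\bX\bY)_\up=\bX_\inn\bY_\up+\bX_\up\bY_\an$.
\item[(ii)] For the blocks of $\bX'\bY$ with $u\preceq v$, the subtree gives $\bX_\inn'\bY_\inn$ and $\bX_\inn'\bY_\up$, and it adds $\bX_\up'\bY_\up$ to the ancestor block.
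\item[(iii)] For $\bB=\mrd(\bS)$, first process the top. Then $\bB_\up=\bS_\up(\bB_\an')^{-1}$, and $\bB_\inn$ is the MRD on the subtree of $\bS_\inn-\bB_\up\bB_\up'$. Only the blocks of this difference with $u\preceq v$ are needed.
\item[(iv)] For $\bL=\bG'\bG$, factor $\bL_\inn=\bG_\inn'\bG_\inn$, solve $\bG_\inn'\bG_\up=\bL_\up$, and subtract $\bG_\up'\bG_\up$ from $\bL_\an$. Factor the top last.
\item[(v)] For $\tilde\bB=\bB\bG^{-1}$, solve $\tilde\bB_\inn\bG_\inn=\bB_\inn$ and set $\tilde\bB_\up=(\bB_\up-\tilde\bB_\inn\bG_\up)\bG_\an^{-1}$.
\end{enumerate}
Inside a subtree, use block multiplication, substitution and elimination with $r\times r$ blocks. These need $\order(1)$ small operations for each chain $u\preceq v\preceq w$ in the subtree, hence $\order(h^2)$ per node. What remains is $\order(1)$ large products and $\order(1)$ inversions of order at most $N$ per subtree.

\emph{Assembling the step.} Operation (iii) completes the forecast. By Assumption~\ref{ass:obs}, computing $\bR_t^{-1}$ and $\bE_t$ takes $\order(n/r)$ small operations. The points of a finest region are knots on one path, so $\bE_t=\bY+\bY'$ for some $\bY\in\M$. We obtain $\bL=\bI+\bB'(\bY\bB)+(\bY\bB)'\bB$ from (i) and (ii). We then obtain $\bG\in\M$ and $\bB_{t|t}$ from (iv) and (v). The means cost $\order(nN)$. The total is
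\[
\order\big((n/r)N^{2\eps}\gamma\log^2N+nN^{1+\eps}\log N\big).
\]
Since $\gamma\ge rN$, this is $\order(N^{3\eps}n\gamma/r)$. As $\eps$ was arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}, Part 2]
Take $\bA_t=\bQ_t=\bI$, $\bH_t=\mathbf{0}$ and $\bB_{t-1|t-1}=\bI+\bX$. For each leaf $u$, let $\bX$ have an arbitrary $r\times(N-r)$ submatrix $\bX_u$ between $u$ and its strict ancestors, and let $\bX$ vanish elsewhere. There are $f=J^M\ge n/(2r)$ leaves.

By \eqref{eq:mrd}, the output equals $\sqrt2\,\bI$ on the non-leaf knots and $\bX_u/\sqrt2$ between $u$ and its strict ancestors. Its diagonal block $\bD_u$ is the lower Cholesky factor of $2\bI+\bX_u\bX_u'/2$. If $r=1$, these blocks depend on all $f(N-1)=\Omega(nN)$ entries of $\bX$, which proves the claim. So let $r\ge2$. For $i>j$, the quadratic Taylor term of $\bD_u[i,j]$ at $\bX=\mathbf{0}$ is $(\bX_u\bX_u')[i,j]/(2\sqrt2)$.

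Suppose that the program has $s$ operations. All its intermediate results are analytic near $\bX=\mathbf{0}$. The quadratic term of each result is a linear combination of earlier quadratic terms and at most one new product of two linear forms (Strassen, 1973). For a quotient $z=x/y$ or a root $z=\sqrt x$, this follows by expanding $zy=x$ or $z^2=x$. Hence all off-diagonal entries of all $\bX_u\bX_u'$ lie in the span of $s$ such products.

Put $r'=\lfloor r/2\rfloor$. Let $\bY_u$ and $\bZ_u$ be disjoint sets of $r'$ rows of $\bX_u$, and set any remaining row to zero. Taking the parts that are bilinear in the $\bY$'s and $\bZ$'s shows that the $f$ independent products $\bY_u\bZ_u'$ have joint tensor rank at most $2s$. Since $r\le3r'$ and $N\le2(N-r)$, a product of shape $r\times N\times r$ splits into at most $18$ products of shape $r'\times(N-r)\times r'$. So $f$ independent products of shape $r\times N\times r$ have rank at most $36s$.

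Let $b=\lceil36s/f\rceil$. Following Sch\"onhage (1981), apply this bilinear algorithm to blocks. It reduces $f$ products of shape $r^{m+1}\times N^{m+1}\times r^{m+1}$ to $b$ groups of $f$ products of shape $r^m\times N^m\times r^m$. By induction, the latter shape has rank at most $fb^m$. Letting $m\to\infty$ gives $\gamma\le b$. Since $\gamma\ge2$, we conclude that $s\ge f\gamma/72\ge n\gamma/(144r)$.
\end{proof}

\section*{References}
\footnotesize
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Alman, J., Duan, R., Vassilevska Williams, V., Xu, Y., Xu, Z., and Zhou, R. (2025). More asymmetry yields faster matrix multiplication. In \emph{Proc.\ SODA}.
\item Boman, E.~G., Chen, D., Parekh, O., and Toledo, S. (2005). On factor width and symmetric H-matrices. \emph{Linear Algebra Appl.}, 405:239--248.
\item B\"urgisser, P., Clausen, M., and Shokrollahi, M.~A. (1997). \emph{Algebraic Complexity Theory}. Springer.
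\item Chuzhoy, J. and Tan, Z. (2021). Towards tight(er) bounds for the excluded grid theorem. \emph{J. Combin. Theory Ser. B}, 146:219--265.
\item Curtis, E.~B. and Morrow, J.~A. (1990). Determining the resistors in a network. \emph{SIAM J. Appl. Math.}, 50:918--930.
\item Czerwi\'nski, W., Nadara, W., and Pilipczuk, M. (2021). Improved bounds for the excluded-minor approximation of treedepth. \emph{SIAM J. Discrete Math.}, 35:934--947.
\item George, A. (1973). Nested dissection of a regular finite element mesh. \emph{SIAM J. Numer. Anal.}, 10:345--363.
\item Gu, Y. and Song, Z. (2022). A faster small treewidth SDP solver. arXiv:2211.06033.
\item Hajiaghayi, M. (2026). A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755.
\item Hirano, T. and Ishihara, T. (2024). Multi-resolution filters via linear projection for large spatio-temporal datasets. arXiv:2401.05315.
\item Jurek, M. and Katzfuss, M. (2021). Multi-resolution filters for massive spatio-temporal data. \emph{J. Comput. Graph. Statist.}, 30:1095--1110. arXiv:1810.04200.
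\item Jurek, M. and Katzfuss, M. (2022). Hierarchical sparse Cholesky decomposition with applications to high-dimensional spatio-temporal filtering. \emph{Stat. Comput.}, 32:15.
\item Katzfuss, M. (2017). A multi-resolution approximation for massive spatial datasets. \emph{J. Amer. Statist. Assoc.}, 112:201--214.
\item Kawarabayashi, K. and Rossman, B. (2018). A polynomial excluded-minor approximation of treedepth. In \emph{Proc.\ SODA}.
\item Khare, K. and Rajaratnam, B. (2012). Sparse matrix decompositions and graph characterizations. \emph{Linear Algebra Appl.}, 437:932--947.
\item Lotti, G. and Romani, F. (1983). On the asymptotic complexity of rectangular matrix multiplication. \emph{Theoret. Comput. Sci.}, 23:171--185.
\item Nag, P. and Katzfuss, M. (2026). From sparse precision to sparse covariance factors: Nearest-neighbor Vecchia for high-dimensional spatio-temporal filtering. arXiv:2611.36692.
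\item OpenAI (2026). An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math.
\item Pippenger, N. (1982). Superconcentrators of depth 2. \emph{J. Comput. System Sci.}, 24:82--90.
\item Sch\"onhage, A. (1981). Partial and total matrix multiplication. \emph{SIAM J. Comput.}, 10:434--455.
\item Solomonik, E. (2025). Sparse LDL, LU, and inverse butterfly factorization via tree decomposition. arXiv:2504.20305.
\item Strassen, V. (1973). Vermeidung von Divisionen. \emph{J. Reine Angew. Math.}, 264:184--202.
\item Tun\c{c}el, L. and Vandenberghe, L. (2023). Linear optimization over homogeneous matrix cones. \emph{Acta Numer.}, 32:675--747.
\end{list}

\end{document}
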